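\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Specification for operators and the Frequent Hypercyclicity Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every operator satisfying the Frequent Hypercyclicity Criterion has the operator specification property. We show that the converse fails, even for invertible operators on Hilbert space. We also decide whether the invariant sets in the definition of this property can be chosen compact: they can on every separable Banach space, but not on every Fr\'echet space. On Banach spaces we characterize the property by means of continuous equivariant maps defined on the full shift, and we deduce that it implies Kitai's Criterion and the existence of a strongly mixing measure with full support.
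\end{abstract}

\section{Introduction}

Let $X$ be a separable $F$-space over $\K=\R$ or $\mathbb{C}$, with a translation-invariant metric $d$, and let $\Lin(X)$ be the space of continuous linear operators on $X$. An operator $T\in\Lin(X)$ is \emph{frequently hypercyclic} if there is $x\in X$ whose return set $\{n\geq 0: T^nx\in V\}$ has positive lower density for every non-empty open set $V$. The usual way to verify this is the \emph{Frequent Hypercyclicity Criterion} of Bayart and Grivaux \cite{BG}, which we use in the form due to Bonilla and Grosse-Erdmann \cite{BoGE}. It asks for a dense set $D\subset X$ and a map $S:D\to D$ such that, for every $x\in D$,
\[
TSx=x, \quad\mbox{and}\quad \sum_{n\geq 0}T^nx,\ \ \sum_{n\geq 0}S^nx \ \mbox{ converge unconditionally.}
\]
The criterion gives much more than frequent hypercyclicity. It yields topological mixing, Devaney chaos, a strongly mixing invariant measure with full support \cite{MP}, and hereditary frequent hypercyclicity \cite{BGMM}.

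For maps on compact spaces a comparable role is played by Bowen's specification property \cite{Bo}. It was brought into linear dynamics by Bartoll, Mart\'{\i}nez-Gim\'enez and Peris \cite{BMP12,BMP16}; see also \cite{BMMP}. Intervals of times below are intervals of integers.

\begin{definition}\label{defspec}
Let $T\in\Lin(X)$ and let $K\subset X$ satisfy $T(K)\subset K$. We say that $T$ has \emph{specification on $K$} if for each $\varepsilon>0$ there is $N\in\N$ with the following property. Whenever $s\geq 2$, $y_1,\dots,y_s\in K$ and
\[
0=a_1\leq b_1<a_2\leq b_2<\dots<a_s\leq b_s, \qquad a_{r+1}-b_r\geq N,
\]
there is $x\in K$ such that
\[
d(T^ix,T^iy_r)<\varepsilon \qquad (a_r\leq i\leq b_r,\ 1\leq r\leq s).
\]
If one can require in addition that $T^{N+b_s}x=x$, we speak of \emph{periodic specification on $K$}.
\end{definition}

\begin{definition}\label{defosp}
The operator $T$ has the \emph{operator specification property} (OSP) if it has periodic specification on each member of an increasing sequence $(K_m)_m$ of invariant sets such that $0\in K_1$ and $\bigcup_mK_m$ is dense in $X$. It has the \emph{operator strong specification property} (OSSP) if the sets $K_m$ can be chosen compact.
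\end{definition}

It was shown in \cite{BMP16} that the Frequent Hypercyclicity Criterion implies the OSP, that the OSP implies mixing, chaos and frequent hypercyclicity, and that these three properties together do not imply the OSP. Grivaux, Matheron and Menet \cite{GMM} later showed that operators with the OSP satisfy their criterion for frequent hypercyclicity based on periodic points. To our knowledge, the following two problems have remained open.
\begin{enumerate}
\item[(A)] Does the OSP imply the Frequent Hypercyclicity Criterion?
\item[(B)] Does the OSP imply the OSSP?
\end{enumerate}
The answer to (A) is positive for weighted backward shifts on $c_0$ and $\ell^p$ \cite{BMP12,BMP16}, and so is the answer to its analogue for translation semigroups on weighted $L^p$-spaces \cite{BMPR}. Problem (B) goes back to \cite[Observation 4]{BMP16}, where it is pointed out that the sets $K_m$ are compact in all the known examples. Recently Bernardes, D'Aniello and Maiuriello \cite{BDM}, completing results of \cite{BMMP}, obtained the equivalence of the two properties for weighted shifts on sequence $F$-spaces in which the canonical vectors form an unconditional basis, and for dissipative composition operators of bounded distortion.

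We solve both problems. Theorem~\ref{main} characterizes the OSP on an arbitrary separable Banach space, and it gives a positive answer to (B) in that setting. Theorem~\ref{hilbert} gives a negative answer to (A), with an invertible Hilbert space operator for which no non-zero vector meets the requirements of the criterion. Theorem~\ref{frechet} shows that the answer to (B) is negative on Fr\'echet spaces.

Section~\ref{seccod} contains the characterization. In Section~\ref{secmix} we use it to extend the results of \cite{MP,BGMM} mentioned above to all Banach space operators with the OSP, and to show that the OSP passes to inverses, roots, rotations and all the operators of a $C_0$-semigroup. The two counterexamples are constructed in Sections~\ref{secfhc} and~\ref{secfre}, and we end with a question.

\section{Specification and codings}\label{seccod}

In this section and the next one $X$ is a separable Banach space and $T\in\Lin(X)$. We denote by $\Omega=\{0,1\}^{\Z}$ the full shift, with $(\sigma\omega)_n=\omega_{n+1}$, and by $e_0\in\Omega$ the indicator function of $\{0\}$.

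\begin{definition}
A \emph{coding} for $T$ is a continuous map $\Phi:\Omega\to X$ such that $\Phi(0)=0$ and $T\circ\Phi=\Phi\circ\sigma$. We set
\[
\mathcal{C}(T):=\{\Phi(e_0) : \Phi \mbox{ is a coding for } T\}.
\]
\end{definition}

The codings form a vector space, so $\mathcal{C}(T)$ is a linear subspace of $X$. Under the Frequent Hypercyclicity Criterion each $x\in D$ has the coding
\begin{equation}\label{lincod}
\Phi(\omega)=\sum_{n\geq 0}\omega_{-n}T^nx+\sum_{n\geq 1}\omega_nS^nx .
\end{equation}
Series of this kind were used in \cite{MP,BMP16}. We will see that the OSP is what remains of the criterion when $\Phi$ is allowed to depend non-linearly on $\omega$.

Two kinds of invariant sets will appear. A \emph{specification set} for $T$ is a set $K\ni 0$ such that $T(K)$ is a dense subset of $K$ and $T$ has specification on $K$. No periodicity is required. A \emph{shadowing set} for $T$ is a closed, bounded, convex set $C\ni 0$ such that $T(C)$ is a dense subset of $C$ and such that for every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ with the following property: if $z_0,\dots,z_n\in C$ satisfy $\norm{Tz_i-z_{i+1}}\leq\delta(\varepsilon)$ for $0\leq i<n$, then there is $x\in C$ with $\norm{T^ix-z_i}<\varepsilon$ for $0\leq i\leq n$.

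\begin{theorem}\label{main}
For an operator $T$ on a separable Banach space $X$ the following assertions are equivalent:
\begin{enumerate}
\item[(1)] $T$ has the OSSP;
\item[(2)] $T$ has the OSP;
\item[(3)] the specification sets for $T$ span a dense subspace of $X$;
\item[(4)] the shadowing sets for $T$ span a dense subspace of $X$;
\item[(5)] $\mathcal{C}(T)$ is dense in $X$.
\end{enumerate}
\end{theorem}

Condition (4) should be compared with the fact that neither of the OSP and the shadowing property on the whole space implies the other \cite{BDM}.

We need three lemmas. In the first one, the passage to convex combinations follows the argument of Bauer and Sigmund \cite{BS} for induced maps on probability measures.

\begin{lemma}\label{lemconv}
The closed convex hull of a specification set is a shadowing set.
\end{lemma}

\begin{proof}
Let $K$ be a specification set and let $C$ be its closed convex hull. By continuity, $T^n(K)$ is a dense subset of $K$ and $T^n(C)$ is a dense subset of $C$ for every $n$.

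Let $N_1$ correspond to $\varepsilon=1$ in Definition~\ref{defspec}. For $y\in K$ there is $x\in K$ with $\norm{x}<1$ and $\norm{T^{N_1}x-T^{N_1}y}<1$. Hence $T^{N_1}(K)$ lies in the closed ball of radius $R:=1+\norm{T^{N_1}}$, and so do $K$ and $C$.

Next, $T$ has specification on $C$. Indeed, finitely many points of the convex hull of $K$ can be written as convex combinations $y_r=\sum_\alpha t_\alpha y_{r,\alpha}$ with $y_{r,\alpha}\in K$ and with coefficients that do not depend on $r$. If $x_\alpha\in K$ traces $y_{1,\alpha},\dots,y_{s,\alpha}$ within $\varepsilon$ on the given intervals, then $\sum_\alpha t_\alpha x_\alpha$ does the same for $y_1,\dots,y_s$. Only finitely many powers of $T$ are involved, so the same $N$ works for points of $C$ with $2\varepsilon$ in place of $\varepsilon$.

Fix $\varepsilon>0$. There is $N$ such that, for any intervals $[a_r,b_r]\subset[0,\infty)$, $1\leq r\leq s$, with $a_{r+1}-b_r\geq N$, and any $u_1,\dots,u_s\in C$, some $x\in C$ satisfies
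\begin{equation}\label{trace}
\norm{T^ix-T^{i-a_r}u_r}<\varepsilon/4 \qquad (a_r\leq i\leq b_r,\ 1\leq r\leq s).
\end{equation}
To see this, approximate $u_r$ by $T^{a_r}y_r$ with $y_r\in C$, extend the first interval down to $0$, and add a further interval if $s=1$.

Choose $\ell\geq 2$ with $2R/\ell<\varepsilon/2$, and $\delta>0$ with $\delta\sum_{j<\ell N}\norm{T}^j\leq\varepsilon/4$. Let $z_0,\dots,z_n\in C$ satisfy $\norm{Tz_i-z_{i+1}}\leq\delta$. Then
\begin{equation}\label{short}
\norm{T^{i-a}z_a-z_i}\leq\varepsilon/4 \qquad \mbox{whenever } 0\leq i-a<\ell N .
\end{equation}
The sets $G_t:=[tN,(t+1)N)+\ell N\Z$, $0\leq t<\ell$, form a partition of $\Z$. Each set $[0,n]\setminus G_t$ is a union of intervals with fewer than $\ell N$ elements, and two consecutive ones are separated by $N$ integers. By \eqref{trace} and \eqref{short} there is $x_t\in C$ with $\norm{T^ix_t-z_i}<\varepsilon/2$ for $i\in[0,n]\setminus G_t$. For $i\in[0,n]\cap G_t$ we still have $\norm{T^ix_t-z_i}\leq 2R$. Since each $i$ belongs to exactly one $G_t$, the point $x:=\frac1\ell\sum_tx_t\in C$ satisfies
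\[
\norm{T^ix-z_i}<\frac{\varepsilon}{2}+\frac{2R}{\ell}<\varepsilon \qquad (0\leq i\leq n). \qedhere
\]
\end{proof}

For a continuous map $F:\Omega\to X$ we write
\[
\Delta(F):=\max_{\omega\in\Omega}\norm{TF(\omega)-F(\sigma\omega)}.
\]

\begin{lemma}\label{lemstab}
Let $C$ be a shadowing set and $\varepsilon>0$. If $F:\Omega\to C$ is continuous and $\Delta(F)\leq\delta(\varepsilon/2)$, then there is a continuous map $\Phi:\Omega\to C$ with $\Delta(\Phi)=0$ and $\norm{\Phi-F}_\infty\leq\varepsilon$.
\end{lemma}

\begin{proof}
Let $R$ be a bound for the norm on $C$. We claim that, given $\eta,\gamma>0$ and a continuous map $G:\Omega\to C$ with $\Delta(G)\leq\delta(\eta)$, there is a continuous map $G':\Omega\to C$ with $\norm{G'-G}_\infty\leq\eta$ and $\Delta(G')\leq\gamma$.

Fix $M\in\N$ with $2R/M\leq\gamma$. For each $\omega$ the shadowing property gives $x_\omega\in C$ such that
\[
\norm{T^ix_\omega-G(\sigma^i\omega')}<\eta \qquad (0\leq i<M)
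\]
holds for $\omega'=\omega$, hence for all $\omega'$ in a neighbourhood of $\omega$. As $\Omega$ is compact and zero-dimensional, we obtain a locally constant map $\Psi:\Omega\to C$ with $\norm{T^i\Psi(\omega)-G(\sigma^i\omega)}<\eta$ for all $\omega\in\Omega$ and $0\leq i<M$. Put
\[
G'(\omega):=\frac1M\sum_{i=0}^{M-1}T^i\Psi(\sigma^{-i}\omega).
\]
Each term $T^i\Psi(\sigma^{-i}\omega)$ belongs to $C$ and is within $\eta$ of $G(\omega)$, so the same is true of $G'(\omega)$. Moreover,
\[
TG'(\omega)-G'(\sigma\omega)=\frac1M\left(T^M\Psi(\sigma^{1-M}\omega)-\Psi(\sigma\omega)\right)
\]
has norm at most $2R/M$. This proves the claim.

Starting from $F_1:=F$, the claim provides continuous maps $F_k:\Omega\to C$ with
\[
\norm{F_{k+1}-F_k}_\infty\leq 2^{-k}\varepsilon, \qquad \Delta(F_{k+1})\leq\min\{\delta(2^{-k-1}\varepsilon),1/k\}.
\]
Their uniform limit is the required map.
\end{proof}

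\begin{lemma}\label{lemcod}
Every shadowing set is contained in the closure of $\mathcal{C}(T)$.
\end{lemma}

\begin{proof}
Let $C$ be a shadowing set on which the norm is bounded by $R$, and let $y\in C$ and $\varepsilon>0$. Choose $M\in\N$ with $R/M\leq\delta(\varepsilon/2)$, and then $z\in C$ with $\norm{T^Mz-y}<\varepsilon$. Define
\[
f_i:=\Big(1-\frac{\abs{i}}{M}\Big)T^{M+i}z \quad (\abs{i}<M), \qquad f_i:=0 \quad (\abs{i}\geq M).
\]
These vectors belong to $C$, and $\norm{Tf_i-f_{i+1}}\leq R/M$ for all $i\in\Z$.

For $\omega\in\Omega$ let $I(\omega)$ be the set of those $n$ such that $\omega_n=1$ and $\omega_m=0$ whenever $0<\abs{m-n}\leq 2M$. Then $I(\sigma\omega)=I(\omega)-1$, and $I(\omega)$ has at most one element in $[-M,M]$. Consequently
\[
F(\omega):=\sum_{n\in I(\omega)}f_{-n}
\]
defines a locally constant map $F:\Omega\to C$ with $F(0)=0$ and $F(e_0)=T^Mz$. Since
\[
TF(\omega)-F(\sigma\omega)=\sum_{n\in I(\omega)\cap[-M,M]}(Tf_{-n}-f_{-n+1}),
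\]
we have $\Delta(F)\leq R/M$. Let $\Phi$ be given by Lemma~\ref{lemstab}. The vector $\Phi(0)$ is fixed by $T$ and has norm at most $\varepsilon$. Thus $\Phi-\Phi(0)$ is a coding, and its value at $e_0$ is within $3\varepsilon$ of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
That (1) implies (2) is trivial. If (2) holds, then the periodic points of $K_m$ are dense in $K_m$, and they belong to $T(K_m)$. So each $K_m$ is a specification set and (3) holds. Lemma~\ref{lemconv} shows that (3) implies (4). Lemma~\ref{lemcod} shows that (4) implies (5), because $\mathcal{C}(T)$ is a subspace.

Assume (5), and choose codings $\Phi_k$ such that $\{\Phi_k(e_0):k\in\N\}$ is dense. Let
\[
\pi_m:\Omega^m\to X,\quad \pi_m(\omega^1,\dots,\omega^m):=\sum_{k=1}^m\Phi_k(\omega^k), \qquad K_m:=\pi_m(\Omega^m).
\]
The sets $K_m$ are compact and invariant, they contain $0$, they increase, and their union is dense. We regard $\Omega^m$ as the full shift over the alphabet $\{0,1\}^m$, so that $T\circ\pi_m=\pi_m\circ\sigma$.

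Given $\varepsilon>0$, choose $W$ such that two sequences that agree on $[-W,W]$ have images under $\pi_m$ at distance less than $\varepsilon$, and put $N:=2W+1$. Let $y_r=\pi_m(\theta^r)$ and $[a_r,b_r]$ be as in Definition~\ref{defspec}. The intervals $[a_r-W,b_r+W]$ are pairwise disjoint and contained in $[-W,b_s+W]$, which has $N+b_s$ elements. Hence there is $\theta\in\Omega^m$ with $\sigma^{N+b_s}\theta=\theta$ that agrees with $\theta^r$ on $[a_r-W,b_r+W]$ for each $r$. The point $x=\pi_m(\theta)$ shows that $T$ has periodic specification on $K_m$, and (1) follows.
\end{proof}

\begin{remark}\label{remrange}
The last argument, with $m=1$, shows that the range of any coding is a specification set. Therefore $T$ has the OSSP as soon as the ranges of its codings span a dense subspace.
\end{remark}

\section{Mixing and permanence properties}\label{secmix}

Recall that $T$ satisfies \emph{Kitai's Criterion} if there are dense sets $D_1,D_2$ and a map $S:D_2\to D_2$ such that $T^nx\to 0$ for $x\in D_1$, and $TSy=y$ and $S^ny\to 0$ for $y\in D_2$. This is strictly stronger than mixing \cite{Gr}, so the next result improves on the mixing of operators with the OSP obtained in \cite{BMP16}.

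\begin{corollary}\label{kitai}
Every operator with the OSP on a separable Banach space satisfies Kitai's Criterion.
\end{corollary}

\begin{proof}
We may suppose that $X\neq\{0\}$. Choose codings $\Phi_k$ such that the vectors $\Phi_k(e_0)$ are non-zero and form a dense set, and put $x^k_n:=\Phi_k(\sigma^ne_0)$, $n\in\Z$. Then $Tx^k_n=x^k_{n+1}$, and $x^k_n\to 0$ as $\abs{n}\to\infty$. For fixed $k$ the vectors $x^k_n$, $n\leq 0$, are distinct, since otherwise $x^k_0$ would be a non-zero periodic point whose orbit tends to $0$.

Let $D_1=D_2:=\{x^k_n : k\in\N,\ n\leq 0\}$. Write $y\in D_2$ as $y=x^k_n$ with $n\leq 0$ and $k=k(y)$ as small as possible, and define $Sy:=x^k_{n-1}$. Then $TSy=y$ and $k(Sy)\leq k(y)$. Thus $k(S^jy)$ is eventually constant, which gives $S^jy\to 0$.
\end{proof}

An operator is \emph{hereditarily frequently hypercyclic} \cite{BGMM} if, given countably many non-empty open sets $V_i$ and sets $A_i\subset\N$ of positive lower density, there is $x\in X$ such that each set $\{n\in A_i:T^nx\in V_i\}$ has positive lower density. By \cite[Corollary 3.3]{BGMM}, this is the case whenever $T$ has an invariant probability measure with full support for which it is a factor of an invertible measure-preserving system with Lebesgue spectrum.

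\begin{corollary}\label{bernoulli}
Let $T$ be an operator with the OSP on a separable Banach space $X$. There is a $T$-invariant Borel probability measure $\mu$ with full support such that $(X,\mu,T)$ is a factor of a Bernoulli shift. In particular, $T$ is strongly mixing with respect to $\mu$, and $T$ is hereditarily frequently hypercyclic.
\end{corollary}

\begin{proof}
Choose codings $\Phi_k$ such that $\{\Phi_k(e_0):k\in\N\}$ is dense. Let $\nu_k$ be the product measure on $\Omega$ for which each coordinate equals $1$ with probability $p_k\in(0,1)$. As $\Phi_k$ is continuous and vanishes at $0$, we may take $p_k$ so small that $\int\norm{\Phi_k}\,d\nu_k\leq 2^{-k}$. The simultaneous shift on $(\Omega^{\N},\nu)$, where $\nu=\bigotimes_k\nu_k$, is a Bernoulli shift over the alphabet $\{0,1\}^{\N}$. The series
\[
\pi\big((\omega^k)_k\big):=\sum_k\Phi_k(\omega^k)
\]
converges absolutely almost everywhere, and $T\circ\pi=\pi\circ\sigma$ almost everywhere. Let $\mu$ be the image of $\nu$ under $\pi$.

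Fix $k\in\N$ and $\varepsilon>0$, and take $m\geq k$ with $2^{-m}<\varepsilon$. The event $\sum_{j>m}\norm{\Phi_j(\omega^j)}<\varepsilon$ has positive probability by Markov's inequality. So does the event $\norm{\sum_{j\leq m}\Phi_j(\omega^j)-\Phi_k(e_0)}<\varepsilon$, which is open and non-empty. The two events are independent, hence $\mu$ gives positive mass to the ball of radius $2\varepsilon$ around $\Phi_k(e_0)$. So $\mu$ has full support. The last assertions follow because Bernoulli shifts are strongly mixing and have Lebesgue spectrum.
\end{proof}

Bayart and Berm\'udez \cite{BB} showed that Devaney chaos is not preserved by rotations, and that it need not pass from a $C_0$-semigroup to its operators. The OSP behaves better. For part (4) below, recall from \cite{BMPR} that a $C_0$-semigroup has the specification property precisely when one of its operators $T_t$, $t>0$, has the OSP. The conclusion for all $t>0$ was obtained there under the Frequent Hypercyclicity Criterion for semigroups.

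\begin{corollary}\label{perm}
Let $X$ be a separable Banach space and $T\in\Lin(X)$.
\begin{enumerate}
\item[(1)] If $T$ is invertible and has the OSP, so does $T^{-1}$.
\item[(2)] If $T^q$ has the OSP for some $q\in\N$, so does $T$.
\item[(3)] If $T$ has the OSP and $\abs{\lambda}=1$, then $\lambda T$ has the OSP.
\item[(4)] If $(T_t)_{t\geq 0}$ is a $C_0$-semigroup on $X$ and $T_t$ has the OSP for some $t>0$, then this holds for every $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\Phi$ is a coding for $T$, then $\omega\mapsto\Phi((\omega_{-n})_n)$ is a coding for $T^{-1}$ with the same value at $e_0$.

(2) If $\Phi$ is a coding for $T^q$, then $\omega\mapsto\sum_{r=0}^{q-1}T^r\Phi((\omega_{qn-r})_n)$ is a coding for $T$ with the same value at $e_0$.

(3) Let $K$ be a specification set for $T$, and let $G$ be the group of unimodular scalars with its normalized Haar measure. Consider
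\[
K':=\Big\{\int_G zf(z)\,dz \ : \ f:G\to K \mbox{ is a simple Borel function}\Big\}.
\]
Then $0\in K'$, $\lambda K'=K'$, and $T(K')$ is a dense subset of $K'$. Finitely many simple functions are constant on the cells of a common finite partition. By tracing their values cell by cell we see that $T$ has specification on $K'$. Since $\norm{(\lambda T)^i(x-y)}=\norm{T^i(x-y)}$, the set $K'$ is a specification set for $\lambda T$. Its span contains $K$, so Theorem~\ref{main} applies.

(4) After rescaling time we may assume that $T_1$ has the OSP. Let $K$ be a specification set for $T_1$, let $t>0$, and consider
\[
K':=\Big\{\int_0^1T_sf(s)\,ds \ : \ f:[0,1)\to K \mbox{ is a step function}\Big\}.
\]
For $0\leq\tau\leq 1$ we have $T_\tau\int_0^1T_sf(s)\,ds=\int_0^1T_sg(s)\,ds$, where $g(s)=T_1f(s+1-\tau)$ for $s<\tau$ and $g(s)=f(s-\tau)$ for $s\geq\tau$. So $K'$ is invariant under the semigroup. If $m\geq t$ is an integer, then $T_t(K')$ contains $T_m(K')$, which is dense in $K'$.

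Let $N$ correspond to $\varepsilon$ for $T_1$ on $K$. Take $y_r=\int_0^1T_sf_r(s)\,ds\in K'$ and intervals $[a_r,b_r]$ as in Definition~\ref{defspec}, now with $a_{r+1}-b_r\geq(N+1)/t$. Working cell by cell, we find a step function $f:[0,1)\to K$ such that $\norm{T_jf(s)-T_jf_r(s)}<\varepsilon$ for all $s$ and all integers $j\in[\lfloor ta_r\rfloor,\lfloor tb_r\rfloor]$. Then $x:=\int_0^1T_sf(s)\,ds$ satisfies
\[
\norm{T_t^ix-T_t^iy_r}\leq\varepsilon\sup_{0\leq s\leq 2}\norm{T_s} \qquad (a_r\leq i\leq b_r).
\]
Hence $K'$ is a specification set for $T_t$. Its closed span contains each $y\in K$, since $y=\lim_{h\to 0}\frac1h\int_0^hT_sy\,ds$, and we conclude again by Theorem~\ref{main}.
\end{proof}

\section{The Frequent Hypercyclicity Criterion}\label{secfhc}

We now show that codings cannot always be replaced by codings of the form \eqref{lincod}.

\begin{theorem}\label{hilbert}
On a real or complex separable infinite-dimensional Hilbert space $H$ there is an invertible operator $T$ with the OSSP such that, for every $x\in H\setminus\{0\}$, there is $y\in H$ with
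\[
\sum_{n\in\Z}\abs{\langle T^nx,y\rangle}=\infty .
\]
In particular, $T$ does not satisfy the Frequent Hypercyclicity Criterion.
\end{theorem}

The operator will be a shift on a space of sequences subject to convolution equations. These equations will have uniformly small solutions, which depend non-linearly on the data, while all their summable solutions are large in $\ell^1$.

For a finitely supported real sequence $a$ and any sequence $\xi$ on $\Z$ we write $(a*\xi)(n)=\sum_la(l)\xi(n-l)$ and $\check a(n)=a(-n)$. Thus $e_0$ is the unit for convolution. The space $\R^{\Z}$ carries the product topology and the shift $\sigma$.

The next lemma splits a sequence between two incoherent tight frames by truncating its coefficients. This idea comes from Kashin's decomposition \cite{Ka} and the uncertainty principle of Donoho and Stark \cite{DS}; truncation is used for this purpose by Lyubarskii and Vershynin \cite{LV}. We need a translation-invariant version with a fixed number of generators.

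\begin{lemma}\label{gadget}
For every $\varepsilon>0$ there are finitely supported real sequences $g_1,\dots,g_8$ and continuous maps $L_1,\dots,L_8:[-1,1]^{\Z}\to[-\varepsilon,\varepsilon]^{\Z}$ such that $\norm{g_i}_\infty\leq\varepsilon$, $L_i(0)=0$ and $L_i\circ\sigma=\sigma\circ L_i$ for each $i$, and
\[
\xi=\sum_{i=1}^8g_i*L_i(\xi) \qquad \mbox{for every } \xi\in[-1,1]^{\Z}.
\]
\end{lemma}

\begin{proof}
The Rudin--Shapiro polynomials \cite{Ru} are defined by $P_0=Q_0=1$ and
\[
P_{m+1}=P_m+z^{2^m}Q_m, \qquad Q_{m+1}=P_m-z^{2^m}Q_m .
\]
Fix $N=2^m$ such that $3N^{-1/8}\leq\varepsilon$. The polynomials $P_m$ and $Q_m$ have degree $N-1$ and coefficients $\pm1$, and $\abs{P_m}^2+\abs{Q_m}^2=2N$ on the unit circle by the parallelogram law. Let $p_1,p_2$ be their coefficient sequences divided by $\sqrt{2N}$. Then the Fourier transforms satisfy $\abs{\widehat{p}_1}^2+\abs{\widehat{p}_2}^2=1$.

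For $q\in\N$ let $p^{[q]}$ be the sequence supported in $q\Z$ with $p^{[q]}(qn)=p(n)$. We enumerate as $a_1,\dots,a_4$ the sequences $p_i*p_j^{[N]}$, and as $b_1,\dots,b_4$ the sequences $p_i*p_j^{[N+1]}$, where $i,j\in\{1,2\}$. All of them are supported in $[0,2N^2)$. For $q\geq N$ an integer has at most one representation $r+qr'$ with $0\leq r,r'<N$, so
\begin{equation}\label{flat}
\norm{a_i}_\infty=\norm{b_i}_\infty=\frac{1}{2N}.
\end{equation}
Taking Fourier transforms we get
\begin{equation}\label{tight}
\sum_{i=1}^4a_i*\check a_i=\sum_{i=1}^4b_i*\check b_i=e_0 .
\end{equation}
We claim that
\begin{equation}\label{incoh}
\norm{\check b_j*a_i}_\infty\leq\frac{1}{2\sqrt N} \qquad (1\leq i,j\leq 4).
\end{equation}
Indeed, $\check b_j*a_i=h*h'$ with $h=\check p_k*p_l$ and $h'=\check p_{k'}^{[N+1]}*p_{l'}^{[N]}$ for some $k,l,k',l'\in\{1,2\}$. The sequence $h$ has fewer than $2N$ non-zero terms, and $\norm{h}_2\leq\norm{p_l}_2=1/\sqrt2$ because $\abs{\widehat p_k}\leq 1$. Hence $\norm{h}_1\leq\sqrt N$. Since $N$ and $N+1$ are coprime, the integers $Nr-(N+1)r'$ with $0\leq r,r'<N$ are distinct. Hence $\norm{h'}_\infty=1/(2N)$, and \eqref{incoh} follows.

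Let $\xi\in[-1,1]^{\Z}$ and $c_i:=\check a_i*\xi$. Given $n\in\Z$, the values $c_i(l)$ with $\abs{l-n}<2N^2$ do not change if $\xi$ is replaced by the sequence $\xi'$ that agrees with $\xi$ on $(n-2N^2,n+4N^2)$ and vanishes elsewhere. By \eqref{tight},
\begin{equation}\label{energy}
\sum_{i=1}^4\sum_{\abs{l-n}<2N^2}c_i(l)^2\leq\sum_{i=1}^4\norm{\check a_i*\xi'}_2^2=\norm{\xi'}_2^2\leq 6N^2 .
\end{equation}
Put $\tau:=N^{3/4}$ and define
\[
u_i(l):=\max\{-\tau,\min\{c_i(l),\tau\}\}, \qquad v_i:=c_i-u_i, \qquad w_j:=\sum_{i=1}^4\check b_j*a_i*v_i .
\]
We have $\norm{u_i}_\infty\leq N^{3/4}$ and $\abs{v_i(l)}\leq c_i(l)^2/\tau$. As $\check b_j*a_i$ is supported in $(-2N^2,2N^2)$, we deduce from \eqref{incoh} and \eqref{energy} that
\[
\norm{w_j}_\infty\leq\frac{1}{2\sqrt N}\cdot\frac{6N^2}{\tau}=3N^{3/4}.
\]
Using both identities in \eqref{tight},
\[
\xi=\sum_{i=1}^4a_i*u_i+\sum_{i=1}^4a_i*v_i=\sum_{i=1}^4a_i*u_i+\sum_{j=1}^4b_j*w_j .
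\]
For $1\leq i\leq 4$ we set
\[
g_i:=N^{7/8}a_i,\quad g_{4+i}:=N^{7/8}b_i,\quad L_i(\xi):=N^{-7/8}u_i,\quad L_{4+i}(\xi):=N^{-7/8}w_i .
\]
By \eqref{flat} and the above estimates, all these sequences are bounded by $3N^{-1/8}\leq\varepsilon$. The maps $L_i$ are built from finite convolutions and a coordinatewise truncation, so they are continuous, commute with $\sigma$ and vanish at $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hilbert}]
For $k\in\N$ let $g_{k,i}$ and $L_{k,i}$, $1\leq i\leq 8$, be given by Lemma~\ref{gadget} for $\varepsilon=4^{-k}$. Let $I$ be the countable set of finite words over the alphabet $\N\times\{1,\dots,8\}$, including the empty word $\emptyset$. We write $t(k,i)$ for the word $t$ followed by the letter $(k,i)$. Define $\rho_\emptyset:=1$ and $\rho_{t(k,i)}:=4^{-k}\rho_t$. Grouping the words by their length we get
\begin{equation}\label{summ}
\sum_{t\in I}\rho_t^2=\sum_{m\geq 0}\Big(8\sum_{k\geq 1}16^{-k}\Big)^m=\sum_{m\geq 0}\Big(\frac{8}{15}\Big)^m<\infty .
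\end{equation}

Let $Y$ be the Hilbert space of all families $x=(x_t)_{t\in I}$ of sequences $x_t\in\K^{\Z}$ such that
\[
\norm{x}^2:=\sum_{t\in I}\sum_{n\in\Z}2^{-\abs{n}}\abs{x_t(n)}^2<\infty .
\]
The shift $(Bx)_t(n):=x_t(n+1)$ is an invertible operator on $Y$.

We define continuous maps $\Phi_t:\Omega\to[-\rho_t,\rho_t]^{\Z}$ recursively by
\[
\Phi_\emptyset(\omega):=\omega, \qquad \Phi_{t(k,i)}(\omega):=\rho_t\,L_{k,i}\big(\rho_t^{-1}\Phi_t(\omega)\big).
\]
They vanish at $0$ and commute with $\sigma$. By \eqref{summ} and dominated convergence, $\Phi:=(\Phi_t)_{t\in I}$ is a continuous map from $\Omega$ to $Y$. It is therefore a coding for $B$.

Let $H$ be the closed linear span of $\Phi(\Omega)$. It is infinite-dimensional because $\Phi_\emptyset(\omega)=\omega$, and it is invariant under $B$ and $B^{-1}$. The operator $T:=B|_H$ is invertible, and it has the OSSP by Remark~\ref{remrange}.

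By Lemma~\ref{gadget}, every $x\in\Phi(\Omega)$ satisfies
\begin{equation}\label{rel}
x_t=\sum_{i=1}^8g_{k,i}*x_{t(k,i)} \qquad (t\in I,\ k\in\N).
\end{equation}
At each point of $\Z$ this is a linear relation between finitely many coordinates of $x$. Hence \eqref{rel} holds for every $x\in H$.

Suppose now that $x\in H$ satisfies $\sum_{n\in\Z}\abs{\langle T^nx,y\rangle}<\infty$ for all $y\in H$. By the uniform boundedness principle there is $M>0$ such that $\sum_{n\in\Z}\abs{\varphi(T^nx)}\leq M\norm{\varphi}$ for all $\varphi\in H^*$. The functional $\varphi_t(z):=z_t(0)$ has norm at most $1$, and $\varphi_t(T^nx)=x_t(n)$. Thus $\norm{x_t}_1\leq M$ for every $t\in I$, and \eqref{rel} gives
\[
\norm{x_t}_\infty\leq\sum_{i=1}^8\norm{g_{k,i}}_\infty\norm{x_{t(k,i)}}_1\leq 8\cdot4^{-k}M
\]
for all $t$ and $k$. Letting $k\to\infty$ we obtain $x=0$.

Finally, since $T$ is invertible, the map $S$ in the Frequent Hypercyclicity Criterion would have to be the restriction of $T^{-1}$ to $D$. By what we have just proved, $D$ would contain no non-zero vector.
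\end{proof}

\begin{remark}
In the more general formulations of the criterion, $S^n$ is replaced by maps $S_n$ with $T^nS_nx\to x$, and $\sum_nT^kS_{k+n}x$ and $\sum_{n\leq k}T^kS_{k-n}x$ are required to converge unconditionally, uniformly in $k$ (see \cite{BoGE}). For invertible $T$ we have $T^kS_{k\pm n}x\to T^{\mp n}x$ as $k\to\infty$, so these requirements force $\sum_{n\in\Z}T^nx$ to converge unconditionally. The operator of Theorem~\ref{hilbert} therefore fails these versions too.
\end{remark}

\section{Fr\'echet spaces}\label{secfre}

The proof of Theorem~\ref{main} relies on the fact that specification sets in a Banach space are bounded. In a Fr\'echet space a tracing orbit can be arbitrarily large between the prescribed intervals, and this changes the answer to (B).

\begin{theorem}\label{frechet}
There is an invertible operator $T$ on a separable Fr\'echet space $X$ such that $T$ has periodic specification on $X$, while all the bounded invariant sets that contain $0$ and on which $T$ has specification lie in one closed hyperplane. In particular, $T$ has the OSP but not the OSSP.
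\end{theorem}

\begin{proof}
Let $\Lambda:=\{(j,l) : j\in\N,\ 0\leq l\leq j!\}$, and consider the Hilbert space $E:=\K\oplus\ell^2(\Lambda)$. We write the elements of the Fr\'echet space $E^{\Z}$ as $x=(x_n)_n$ with $x_n=(\xi_n,\eta_n)$. Let $X$ be the closed subspace defined by the equations
\begin{equation}\label{eqjn}
\xi_{n+j!}-\xi_n=\frac{1}{j(j!+1)}\sum_{l=0}^{j!}\eta_{n+l}(j,l) \qquad (j\in\N,\ n\in\Z),
\end{equation}
and let $(Tx)_n:=x_{n+1}$. Note that the variable $\eta_m(j,l)$ occurs in only one of these equations, the one with index $(j,m-l)$.

We first show that $T$ has periodic specification on $X$. Given $\varepsilon>0$, there are $W\in\N$ and $\delta>0$ such that $\max_{\abs{n}\leq W}\norm{x_n}<\delta$ implies $d(x,0)<\varepsilon$. Put $N:=2W+2$. Let $y_r=(\xi^r_n,\eta^r_n)_n\in X$ and $[a_r,b_r]$, $1\leq r\leq s$, be as in Definition~\ref{defspec}, and put
\[
q:=N+b_s, \qquad J_r:=[a_r-W,b_r+W].
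\]
Call an integer \emph{free} if it lies in none of the intervals $J_r+kq$, $k\in\Z$. These intervals are pairwise disjoint, and there is a free integer between any two of them. Choose $j_0\geq q$ such that
\[
\sum_{j>j_0}\sum_{l=0}^{j!}\abs{\eta^r_n(j,l)}^2<\delta^2 \qquad (n\in J_r,\ 1\leq r\leq s).
\]

We define a $q$-periodic sequence $x=(\xi_n,\eta_n)_n$ as follows. For $j>j_0$ we set $\eta_n(j,l)=0$ for all $n$ and $l$. For $n\in J_r$, $k\in\Z$ and $j\leq j_0$ we set $\xi_{n+kq}=\xi^r_n$ and $\eta_{n+kq}(j,l)=\eta^r_n(j,l)$. For free $n$ we set $\xi_n=0$. The equations \eqref{eqjn} with $j>j_0$ then hold, because $q$ divides $j!$.

It remains to define $\eta_m(j,l)$ for free $m$ and $j\leq j_0$. Consider the equation with index $(j,n)$, where $j\leq j_0$. If $[n,n+j!]$ contains no free integer, then it lies in a single interval $J_r+kq$, and the equation holds because $y_r\in X$. Otherwise, let $n+l_0$ be the first free integer in $[n,n+j!]$. We set $\eta_{n+l}(j,l)=0$ for the other free integers $n+l$ in this interval, and we give $\eta_{n+l_0}(j,l_0)$ the unique value that makes the equation true. Different equations involve different variables $\eta$, and the rule is unchanged under $n\mapsto n+q$. So $x$ is well defined, $x\in X$ and $T^qx=x$. Moreover $\norm{x_n-(y_r)_n}<\delta$ for $n\in J_r$, whence $d(T^ix,T^iy_r)<\varepsilon$ for $a_r\leq i\leq b_r$. Taking $K_m=X$ for all $m$, we see that $T$ has the OSP.

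Now let $\varphi(x):=\xi_0$. This functional does not vanish on $X$, which contains the sequence with $\xi_n=1$ and $\eta_n=0$ for all $n$. Let $K\ni 0$ be a bounded invariant set on which $T$ has specification. There is $M>0$ such that $\norm{\eta_0}\leq M$ on $K$. By invariance, $\norm{\eta_n}\leq M$ on $K$ for all $n\geq 0$, and \eqref{eqjn} yields
\[
\abs{\varphi(T^{j!}x)-\varphi(x)}\leq M/j \qquad (x\in K,\ j\in\N).
\]
Let $y\in K$ and $\gamma>0$. For all large $j$, specification on $K$ provides $x\in K$ with $\abs{\varphi(x)-\varphi(y)}<\gamma$ and $\abs{\varphi(T^{j!}x)}<\gamma$. Hence $\abs{\varphi(y)}\leq 2\gamma+M/j$, and we conclude that $K\subset\ker\varphi$.
\end{proof}

Theorem~\ref{hilbert} uses the fact that a closed subspace of a Hilbert space is again a Hilbert space. This leaves the following question.

\begin{question}
Let $X\neq\{0\}$ be a separable Banach space that supports an operator with the OSP. Does $X$ support an operator with the OSP that fails the Frequent Hypercyclicity Criterion?
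\end{question}

\end{document}
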